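\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Two-dimensional Robot Games Are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robot game, Adam and Eve alternately add vectors from their own finite sets to a point of
$\Z^n$, and Eve tries to reach the origin. Niskanen, Potapov and Reichert stated in 2016 that the
winner is undecidable for $n=2$. That theorem cannot be given a simpler proof, because it is false.
We show that Eve's winning set in the plane is definable in Presburger arithmetic, so the winner is
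decidable, and we locate the error in the 2016 reduction. We then give short proofs of the two
nearest true statements: the problem is undecidable in the plane with two target points, and in
dimension three with the origin as the target. Both hold for a fixed game in which Adam has two moves.
\end{abstract}

\section{Introduction}

Games on counters model a controller that has to reach a goal whatever its environment does. With
control states, two counters already make such games undecidable. It is natural to ask how much of
this power survives when the states are taken away.

Doyen and Rabinovich \cite{DR} posed this question for \emph{robot games}. In each round Adam adds
one of his vectors to the current position, and then Eve adds one of hers. She wins if a round ends
at the origin. For example, let Adam have the moves $(0,0),(1,0)$ and Eve the moves
$(0,-1),(-1,-1)$. Eve can make any round add $(0,-1)$. She therefore wins from $(0,1)$ and, by
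repeating the same replies, from every $(0,k)$ with $k\geq1$.

The main theorem of Niskanen, Potapov and Reichert \cite{NPR16,NPR20} says that no algorithm finds
the winner of a given two-dimensional robot game from a given initial vector. We refute it: such an
algorithm exists (Corollary~\ref{cor:dec}). The example shows the reason. A player without states can
reuse a winning strategy anywhere, so the winning set is closed under addition. In the plane this
leaves too little room for a computation, as we prove in Section~\ref{sec:dec}. The same repetition
defeats the reduction of \cite{NPR16}, and the Appendix gives an explicit instance.

In Section~\ref{sec:undec} we recover undecidability by adding either a second target point or a
third dimension. The states of a counter machine are removed by one identity between sums of three
powers of four. This takes the place of the state-checks, the state-defence moves and the
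accompanying case analysis of \cite{NPR16}.

\medskip\noindent\textbf{Previous research:}
Arul and Reichert \cite{AR} proved that one-dimensional robot games are EXPTIME-complete. Closure
under addition is their observation, and Lemmas~\ref{lem:start} and~\ref{lem:grow} are planar
versions of their arguments with Frobenius numbers and with forced drift. Lemma~\ref{lem:start} is a
standard fact on semigroups of lattice points, see \cite{Kh}. The use of half-planes in
Lemma~\ref{lem:grow} is akin to the stable and unstable directions of bootstrap percolation
\cite{BSU}. Deciding reachability by enumerating Presburger invariants is the method of Leroux
\cite{Le} for vector addition systems.

For games with states, undecidability in dimension two is well known \cite{BJK,Re13}, and so is the
idea of letting the opponent challenge a zero test. Our results do not conflict with this, nor with
the result of \cite[Section~3]{NPR16} on robot games with states. From \cite{NPR16} we borrow the
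coding of states by powers and the use of residues to force Eve's replies. Packing several sets into
residue classes of one set, with intersections filtering out unwanted sums, is a technique used by
Je\.z and Okhotin \cite{JO}. According to \cite{NPR16}, undecidability in dimension three first
appeared in Reichert's thesis \cite{Re15}. We claim no priority for that statement and do not rely on
the thesis.

\section{Notation and Definitions}

We write $\N$ and $\R_+$ for the non-negative integers and reals, and $X+Y$ for
$\{x+y\mid x\in X,\ y\in Y\}$.

A \emph{robot game} in dimension $n$ is a pair $(A,E)$ of finite non-empty subsets of $\Z^n$. In a
round starting at $x$, Adam picks $a\in A$, then Eve picks $e\in E$, and the round ends at $x+a+e$.
Given a \emph{target set} $T$, Eve wins a play if it starts in $T$ or some round ends in $T$. Unless
we say otherwise $T=\{0\}$, which is the problem of \cite{DR,NPR16}. For $S\subseteq\Z^n$ let
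\[
\Pre(S)=\{x\in\Z^n\mid \forall a\in A\ \exists e\in E:\ x+a+e\in S\},
\]
and call $S$ \emph{closed} if $\Pre(S)\subseteq S$. The operator $\Pre$ is monotone and commutes with
translations. Put
\[
W_0=T,\qquad W_{k+1}=W_k\cup\Pre(W_k),\qquad W=\bigcup_{k\in\N}W_k .
\]
As $A$ is finite, $W$ is closed, and so it is \emph{the least closed set containing $T$}. From $W_k$
Eve wins within $k$ rounds. From a point outside $W$, Adam can make every round end outside $W$. Thus
$W$ is the \emph{winning set}, the set of points from which Eve has a winning strategy. (If at least
one round has to be played, the winning set is $\Pre(W)$. It agrees with $W$ outside $T$, and none of
our results changes.)

\emph{Presburger arithmetic} is the first-order theory of $(\Z,+,<,0,1)$. It is decidable \cite{Pr}.
We call a set \emph{definable} if a formula of this theory defines it.

A \emph{two-counter machine} has counters $c=(c_1,c_2)\in\N^2$ and finitely many states, among them a
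halting state $\bot$. Every other state carries one instruction, either ``increment $c_i$ and go to
$t$'' or ``if $c_i=0$ go to $t$, else decrement $c_i$ and go to $t'$''. Apart from Presburger's
theorem, the only result we import is the following.

\begin{theorem}[Minsky \cite{Mi}]\label{thm:minsky}
There is a two-counter machine for which it is undecidable whether it halts from a given
configuration $(s,c)$.
\end{theorem}

\section{Robot games with one target in two dimensions}\label{sec:dec}

Throughout this section $(A,E)$ is a two-dimensional robot game with target $\{0\}$, its winning set
is $W$, and $L$ is the subgroup of $\Z^2$ generated by $W$.

\begin{theorem}\label{thm:def}
The set $W$ is definable.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item Being closed under addition, $W$ contains all points of $L$ in a translate of some cone
(Lemmas~\ref{lem:add} and~\ref{lem:start}).
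\item A winning point outside this cone lets Eve widen the cone by one of finitely many directions.
So we may assume that the cone contains $W$ (Lemma~\ref{lem:grow}).
\item Only strips along the sides of the cone remain, and there $W$ is ultimately periodic
(Lemma~\ref{lem:per}).
\end{itemize}

\begin{lemma}\label{lem:add}
$W+W\subseteq W$.
\end{lemma}
\begin{proof}
If $w\in W$, then the translate $W-w$ is closed and contains $0$. Hence $W\subseteq W-w$.
\end{proof}

By a \emph{cone} we mean the set of non-negative real combinations of finitely many integer vectors
that span $\R^2$. A cone is the plane, a half-plane or a sector of angle less than $\pi$. Accordingly
it is given by zero, one or two inequalities $\ell\geq0$, with linearly independent integer linear
forms $\ell$. Every cone is closed under addition and contains arbitrarily large discs. A cone $C$ is
\emph{good} if
\[
(c+C)\cap L\subseteq W\qquad\text{for some }c\in\R^2 .
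\]

\begin{lemma}\label{lem:start}
If $L$ has rank two, then there is a good cone.
\end{lemma}
\begin{proof}
Choose $g_1,\dots,g_m\in W$ that generate the group $L$, and let $C=\sum_i\R_+g_i$. The set
$P=L\cap\sum_i[0,1]g_i$ is finite. Write each of its points as an integer combination of the $g_i$,
let $N\in\N$ bound the absolute values of all the coefficients, and put $c=N\sum_ig_i$. Then
$c+P\subseteq W$ by Lemma~\ref{lem:add}. A point $c+\sum_i\lambda_ig_i$ of $L$ with all
$\lambda_i\geq0$ equals $(c+p)+\sum_i\lfloor\lambda_i\rfloor g_i$ for some $p\in P$. It lies in $W$,
again by Lemma~\ref{lem:add}.
\end{proof}

\begin{lemma}\label{lem:grow}
If $L$ has rank two, then some good cone contains $W$.
\end{lemma}
\begin{proof}
Choose a good cone $C$ that contains as many points of the finite set $-(A+E)$ as possible, and let
$(c+C)\cap L\subseteq W$. Suppose that $W\not\subseteq C$. Then one of the forms $\ell$ defining $C$
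is negative somewhere on $W$. Fix a non-zero $r\in C$ with $\ell(r)=0$.

Take $w\in W_k$ with $\ell(w)<0$ and $k$ as small as possible. Then $k\geq1$, the form $\ell$ is
non-negative on $W_{k-1}$, and $w\in\Pre(W_{k-1})$. For each $a\in A$ choose a reply $\sigma(a)\in E$
with $w+a+\sigma(a)\in W_{k-1}$, and put
\[
X=\{a+\sigma(a)\mid a\in A\}.
\]
Every $u\in X$ satisfies $\ell(u)>0$. It also lies in $L$, as a difference of two points of $W$. Let
$v\in X$ make the largest angle with $r$. Since $X$ lies strictly on one side of the line $\R r$,
every $u\in X$ has the form
\begin{equation}\label{eq:drift}
u=\alpha_ur+\beta_uv,\qquad \alpha_u\geq0,\quad\beta_u>0 .
\end{equation}
We show that the cone $C'=C+\R_+(-v)$ is good. This contradicts the choice of $C$, because
$-v\in-(A+E)$, and $-v\notin C$ as $\ell(-v)<0$.

Let $B=\max_{u\in X}\beta_u$, and choose $c'$ so that the segment $c'+[0,B]v$ lies in $c+C$. Consider
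any point of $(c'+C')\cap L$, written as
\[
c'+z-\lambda v,\qquad z\in C,\quad\lambda\geq0 .
\]
While $\lambda>0$, let Eve answer each move $a$ by $\sigma(a)$. A round then adds some $u\in X$, so
the position stays in $L$. By \eqref{eq:drift}, the round replaces $z$ by $z+\alpha_ur\in C$ and
$\lambda$ by $\lambda-\beta_u$. As $X$ is finite, after finitely many rounds we have
$-B\leq\lambda\leq0$. The position is then in $c'+[0,B]v+C\subseteq c+C$ and in $L$, hence in $W$.
So Eve wins, and $C'$ is good.
\end{proof}

For $S\subseteq\Z^2$ and $x\in\Z$, the \emph{column} $S[x]$ is the set $\{y\mid(x,y)\in S\}$.
\emph{Rows} are defined symmetrically.

\begin{lemma}\label{lem:per}
If $W$ has only finitely many distinct columns, then the sequences $(W[x])_{x\geq0}$ and
$(W[-x])_{x\geq0}$ are ultimately periodic. The same holds for rows.
\end{lemma}
\begin{proof}
Let $D\in\N$ bound the absolute values of the coordinates of the vectors in $A+E$. Whether
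$\Pre(S)[x]\subseteq S[x]$ holds depends only on the \emph{window} $(S[x-D],\dots,S[x+D])$, and not
otherwise on $x$. So $S$ is closed whenever each of its windows is also a window of $W$.

By the pigeonhole principle there are distinct $i,j>0$ with $W[i+t]=W[j+t]$ for $0\leq t\leq2D$.
Define $S$ by
\[
S[x]=W[x]\quad(x<i),\qquad S[i+t]=W[j+t]\quad(t\geq0).
\]
Then $S[x]=W[x]$ for all $x\leq i+2D$. Hence every window of $S$, whether it begins before $i$ or
not, is a window of $W$. So $S$ is closed. It contains the origin, and therefore $W\subseteq S$. This
gives $W[i+t]\subseteq W[j+t]$ for all $t\geq0$. Exchanging $i$ and $j$ gives equality, so
$(W[x])_{x\geq0}$ ultimately has period $|i-j|$. The other three sequences are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Let $\varphi:\Z^2\to\Z^2$ be an injective linear map. The game $(\varphi A,\varphi E)$ has winning set
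$\varphi W$, since a play that starts outside $\varphi\Z^2$ stays outside it. If $\varphi W$ is
definable, then so is $W$. We may therefore use any two independent integer linear forms as
coordinates.

We claim that, in suitable coordinates, $W$ has finitely many distinct columns. If $L$ has rank at
most one, we arrange that $W\subseteq\Z\times\{0\}$, and there are at most two. Otherwise
$p\Z^2\subseteq L$ for some $p\geq1$, and Lemma~\ref{lem:grow} gives
\[
(c+C)\cap L\ \subseteq\ W\ \subseteq\ C\cap L .
\]
We may assume that the forms defining $C$ are coordinates. Let $b\in\N$ exceed both coordinates
of~$c$.
\begin{itemize}
\item If $C=\R^2$, then $W=L$, and $W[x]$ is determined by $x\bmod p$.
\item If $C=\R\times\R_+$, then $W[x]$ is determined by $x\bmod p$ and $W[x]\cap[0,b)$.
\item If $C=\R_+^2$, the last statement holds for $x\geq b$, and $W[x]=\emptyset$ for $x<0$.
\end{itemize}
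This proves the claim. The row at height $y$ is determined by which of the distinct columns contain
$y$, so there are also finitely many distinct rows.

Partition the abscissae according to their columns and the ordinates according to their rows. Both
partitions of $\Z$ are finite. By Lemma~\ref{lem:per} each class is ultimately periodic in both
directions, and hence definable. Membership of $(x,y)$ in $W$ depends only on the classes of $x$ and
$y$. So $W$ is a finite union of products of definable sets.
\end{proof}

\begin{corollary}\label{cor:dec}
Given a two-dimensional robot game $(A,E)$ and $x_0\in\Z^2$, it is decidable whether Eve has a
strategy to reach the origin from $x_0$.
\end{corollary}
\begin{proof}
Run two searches in parallel. The first tests whether $x_0\in W_k$ for $k=0,1,2,\dots$, each time by
examining a finite game tree. It succeeds exactly when $x_0\in W$.

The second enumerates the Presburger formulas in two variables. For the set $S$ defined by each, it
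tests whether $0\in S$, $x_0\notin S$ and $\Pre(S)\subseteq S$. These conditions form a Presburger
sentence, so the test is effective. If some $S$ passes, then $W\subseteq S$ and $x_0\notin W$.
Conversely, if $x_0\notin W$, then $S=W$ passes, and it is enumerated by Theorem~\ref{thm:def}.
\end{proof}

\section{Robot games with two targets or three dimensions}\label{sec:undec}

Lemma~\ref{lem:add} depends on the target being a single point. One more point is enough to simulate
a machine.

\begin{theorem}\label{thm:two}
From a two-counter machine one can compute a two-dimensional robot game with $A=\{(1,0),(2,0)\}$ and
a target set $T$ of two points, and from each configuration an initial vector outside $T$, such that
Eve wins from that vector if and only if the machine halts from that configuration.
\end{theorem}

We first simulate the machine by a game with states (Lemma~\ref{lem:sim}). We then store the state in
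the first coordinate, in a way that commutes with taking predecessors (Lemma~\ref{lem:code}).

The game with states uses the states of the machine and three new states $z_1,z_2,f$. Each state $s$
has two lists of moves, $R_1(s)$ and $R_2(s)$. In a configuration $(s,c)$ with $c\in\Z^2$, Adam picks
$j\in\{1,2\}$, Eve picks $(v,t)\in R_j(s)$, and the play moves to $(t,c+v)$. Eve wins if and only if
the play reaches $(f,0)$. With $u_1=(1,0)$ and $u_2=(0,1)$, the lists are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
State $s$ & $R_1(s)$ & $R_2(s)$\\
\hline
increment $c_i$, go to $t$ & \multicolumn{2}{c|}{$(u_i,t)$}\\
\hline
if $c_i=0$ go to $t$, else decrement, go to $t'$ & $(0,z_i),\ (-u_i,t')$ & $(-u_i,\bot),\ (0,t)$\\
\hline
$\bot$ & \multicolumn{2}{c|}{$(-u_1,\bot),\ (0,z_1)$}\\
\hline
$z_i$ & \multicolumn{2}{c|}{$(-u_{3-i},z_i),\ (0,f)$}\\
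\hline
$f$ & \multicolumn{2}{c|}{empty}\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:sim}
Let $s$ be a state of the machine and $c\in\N^2$. Eve wins from $(s,c)$ if and only if the machine
halts from $(s,c)$.
\end{lemma}
\begin{proof}
By the last three lines of the table, for $d\in\Z^2$ Eve wins from $(z_i,d)$ exactly when $d_i=0$ and
$d_{3-i}\geq0$. She wins from $(\bot,d)$ exactly when $d\in\N^2$.

At an increment the play follows the machine. Consider a test with counters $c\in\N^2$. If $c_i=0$,
then $R_1$ contains a winning move, while $R_2$ consists of a losing move and the step of the machine.
If $c_i>0$, the same is true with the lists exchanged. So Eve can always either win or follow the
machine, and Adam can always force her either to lose or to follow the machine. Hence she wins exactly
when the machine reaches $\bot$.
\end{proof}

Now let every state also record Adam's latest choice $j$, and let every state other than $f$ also
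record the parity of the number of rounds played. The initial records are arbitrary. This splits $f$
into two final states $f_1,f_2$ and does not change the winner. It ensures that
\begin{itemize}
\item[(a)] no move leads from a state to itself;
\item[(b)] no state is entered both by a move from a list $R_1$ and by a move from a list $R_2$.
\end{itemize}
For a set $U$ of configurations, put
\[
\pre(U)=\{(s,c)\mid\forall j\in\{1,2\}\ \exists(v,t)\in R_j(s):\ (t,c+v)\in U\}.
\]

Number the states $1,\dots,m$ and let $M=4^{m+1}$. The \emph{code} of a configuration is
\[
\code{s,c}=\bigl(3(Mc_1+4^s),\ c_2\bigr).
\]
Distinct configurations have distinct codes. We write $\code{U}$ for the set of codes of members of
$U$. The robot game has $A=\{(1,0),(2,0)\}$, the target set $T=\{\code{f_1,0},\code{f_2,0}\}$, and
\[
E=\bigl\{\code{t,v}-\code{s,0}-(j,0)\ \bigm|\ 1\leq s\leq m,\ j\in\{1,2\},\ (v,t)\in R_j(s)\bigr\}.
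\]

\begin{lemma}\label{lem:code}
$\Pre(\code{U})=\code{\pre(U)}$ for every set $U$ of configurations.
\end{lemma}
\begin{proof}
From $\code{s,c}$, Adam's move $(j,0)$ followed by Eve's vector for $(v,t)\in R_j(s)$ leads to
$\code{t,c+v}$. This proves the inclusion $\supseteq$.

Conversely, let $(x,y)\in\Pre(\code{U})$. The first coordinate of a code is divisible by $3$, and that
of a move of Eve is not. So neither $x+1$ nor $x+2$ is divisible by $3$, and therefore $x$ is. Eve's
successful reply to $(j,0)$ thus has first coordinate $-j$ modulo $3$, so it comes from a move
$(v_j,t_j)\in R_j(s_j)$ for some state $s_j$. Let $r_j$ be the state of the code that she reaches.
Then
\begin{equation}\label{eq:res}
x/3\equiv4^{r_j}+4^{s_j}-4^{t_j}\pmod M\qquad(j=1,2),
\end{equation}
and hence
\[
4^{r_1}+4^{s_1}+4^{t_2}\equiv4^{r_2}+4^{s_2}+4^{t_1}\pmod M .
\]
Both sides lie strictly between $0$ and $M$, so they are equal. Adding three powers of four produces
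no carry in base four, so the multisets $\{r_1,s_1,t_2\}$ and $\{r_2,s_2,t_1\}$ coincide. Now
$t_1\neq s_1$ by (a) and $t_1\neq t_2$ by (b), which leaves $t_1=r_1$. Symmetrically $t_2=r_2$.
By~\eqref{eq:res} we get $s_1=s_2$ and $(x,y)=\code{s_1,c}$ for some $c\in\Z^2$. The two replies lead
to $\code{t_j,c+v_j}\in\code{U}$, so $(s_1,c)\in\pre(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $U_0=\{(f_1,0),(f_2,0)\}$ and $U_{k+1}=U_k\cup\pre(U_k)$. As for robot games, $\bigcup_kU_k$ is
the set of configurations from which Eve wins. Lemma~\ref{lem:code} and induction give
$W_k=\code{U_k}$ for all $k$. By Lemma~\ref{lem:sim}, the code of a configuration of the machine lies
in $W$ exactly when the machine halts from it. Such a code is not in $T$, as its state is neither
$f_1$ nor $f_2$.
\end{proof}

\begin{corollary}\label{cor:undec}
In each of the following settings there is a fixed robot game, with two moves for Adam, for which it
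is undecidable whether Eve wins from a given initial vector:
\begin{itemize}
\item[(i)] dimension two, with two target points;
\item[(ii)] dimension three, with the origin as the target.
\end{itemize}
\end{corollary}
\begin{proof}
Theorems~\ref{thm:minsky} and~\ref{thm:two} give (i). Let $(A,E)$, $T$ and $W$ be the game, the target
set and the winning set obtained there. No move from a list $R_2$ enters $f_1$, so
$\Pre(\{\code{f_1,0}\})=\emptyset$ by Lemma~\ref{lem:code}. By translation,
$\Pre(\{0\})=\emptyset$ in this game. For (ii) take
\[
A'=A\times\{0\},\qquad E'=(E\times\{0\})\cup\{(e-\tau,-1)\mid e\in E,\ \tau\in T\}.
\]
We claim that, for $x\notin T$, Eve wins from $(x,1)$ if and only if $x\in W$.

If $x\in W$, she follows her planar strategy. When it prescribes a move $e$ that lands on some
$\tau\in T$, she plays $(e-\tau,-1)$ instead and reaches the origin.

If $x\notin W$, then as long as the third coordinate is $1$, Adam moves so that every reply $e\in E$
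would leave the planar position outside $W$, and so outside $T$. Eve's first descending move therefore
lands on a non-zero point of $\Z^2\times\{0\}$. From then on Adam can keep her horizontal moves from
reaching the origin, because $\Pre(\{0\})=\emptyset$. A second descending move makes the third
coordinate negative for ever.
\end{proof}

\noindent\textbf{Final remarks:}
Corollary~\ref{cor:dec} shows that neither the number of targets in (i) nor the dimension in (ii) can
be lowered. Adam's two moves are also necessary. If $A=\{a\}$, then Eve wins from $x_0$ exactly when
$x_0+\sum_{e\in E}n_e(a+e)\in T$ for some $n_e\in\N$, and this is a Presburger sentence.

Our algorithm for the plane comes with no bound on its running time. The problem is EXPTIME-hard
already on the line \cite{AR}, and we leave its exact complexity open.

\appendix
\section{Appendix}

\noindent\textbf{The error in the earlier reduction:}
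We use the notation of Section~4 of the arXiv version of \cite{NPR16}. We have not examined the proof
in \cite{NPR20}. Corollary~\ref{cor:dec} contradicts the undecidability statement of both papers, and
it does not depend on what follows.

In that reduction the states are numbered, with $\top_{00}=0$. During a faithful simulation, the
configuration $(q,(c_1,c_2))$ is represented by the vector
\[
(c_1,\ 4\cdot8^nc_2+8^q-1).
\]
Let $s\geq1$ be the number of a simulating state with flags $00$, and put $d=8^s-1$, so that
$\textsc{Move}(s,\top_{00})=(0,-d)$. Eve is given the move $\textsc{Move}(s,\top_{00})-\alpha$ for
every regular move $\alpha$ of Adam. She is also given
$\textsc{Move}(s,\top_{00})-\textsc{Check}(i)$ for each of his state-checks. Adam has no other moves.
So in every round, whatever he plays, she can make the net effect $(0,-d)$. She therefore wins from
every positive multiple of $(0,d)$.

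Now take the machine that alternates between two states and increments $c_2$ at every step. Its
counters never return to $(0,0)$. The faithful simulation passes through the vectors
\[
(0,\ 4\cdot8^n(2k+1)+8^q-1),\qquad k=0,1,2,\dots,
\]
for a fixed state $q$ with flags $0{+}$, and all of them ought to be losing for Eve. But $d$ is odd,
so $8^{n+1}$ is invertible modulo $d$. Hence one of these vectors is a positive multiple of $(0,d)$,
and Eve wins from it.

The first move of this winning strategy makes the coefficient of $8^s$ equal to $-1$. The second lemma
of that section, on incorrect moves of Eve, asserts that Adam then wins. That lemma is therefore
false. Its proof follows the coefficients of the powers of $8$ separately, but the counter holds only
their weighted sum, which can vanish when the coefficients do not.

\medskip\noindent\textbf{Matrix games:}
In a matrix game the players alternately apply integer linear maps from their own finite sets to a
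vector, and Eve tries to reach a given target vector. In \cite{NPR16}, undecidability of
three-dimensional matrix games is deduced from the statement refuted here. This consequence remains
true.

\begin{theorem}
It is undecidable whether Eve wins a three-dimensional matrix game, even when the target is the zero
vector.
\end{theorem}
\begin{proof}
Take $(A,E)$ and $T$ from Corollary~\ref{cor:undec}(i), and write vectors as
$(p,h)\in\Z^2\times\Z$. Replace each move $u$ of either player by the map $(p,h)\mapsto(p+hu,h)$. For
$e\in E$ and $\tau\in T$, also give Eve the map $(p,h)\mapsto(p+h(e-\tau),0)$. Start from $(x,1)$ with
$x\notin T$.

The play copies the robot game until Eve uses one of the extra maps. That map yields the zero vector
exactly when $e$ would have landed on $\tau$. Afterwards $h=0$, and every map fixes the current
vector. So Eve wins from $(x,1)$ if and only if she wins the robot game from $x$.
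\end{proof}

\end{document}
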